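\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Resonant activation under L\'evy stable noise: persistence and breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle escapes over a randomly switching barrier fastest at an intermediate switching rate. This effect, resonant activation, is well understood for Gaussian noise, whereas for L\'evy stable noise the evidence has been numerical. Here the problem is treated rigorously for a linear barrier switching between the heights $\pm H$, with a hard wall at its foot and without any weak-noise approximation. For symmetric noise with stability index $1\leqslant\alpha<2$ we prove that resonant activation occurs at every barrier height and every noise intensity. The order of the slow and fast switching limits of the mean escape time is reversed at $\alpha=1$. For Cauchy noise the two limits coincide, and every finite switching rate gives a shorter escape time. For $\alpha>1$ we find the exact leading correction to the fast limit. For one-sided noise we show that the effect survives at parameters where simulations suggested that it vanishes. It is nevertheless not universal: for small $\alpha$ it is absent below an explicit critical barrier height.
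\end{abstract}

\maketitle

\section{Introduction}

Random forces can improve the performance of a nonlinear system. Stochastic resonance \cite{gammaitoni} and resonant activation (RA) \cite{doering} are the standard examples. In RA the mean first passage time (MFPT) over a fluctuating barrier is smallest at a finite rate of the barrier fluctuations. The usual description is an overdamped Langevin equation
\begin{equation}
\dot x(t)=-V'(x,t)+\zeta(t).
\label{langevin}
\end{equation}
When $\zeta$ is Gaussian and white and $V$ is linear in $x$, the MFPT solves ordinary differential equations with constant coefficients, and the conditions for RA can be read from the solution \cite{doering,boguna}.

An impulsive bath out of equilibrium is often modeled by $\alpha$-stable noise. The equations for the MFPT then become nonlocal, and so do their boundary conditions \cite{dgh}. RA in this setting has been studied by simulation, in one dimension \cite{dg2004,dg2006,source} and in higher dimensions \cite{szczepaniec}. In particular, Dybiec and Gudowska-Nowak \cite{source} concluded that noise-induced ordering is robust against heavy tails. They also reported that RA fades as $\alpha$ decreases, and that for one-sided noise it seems to vanish at $\alpha=0.9$ and to return at smaller $\alpha$. A simulation cannot tell a shallow minimum from an absent one. Analytical results are available for static wells at weak noise \cite{imkeller} and for a flat potential \cite{kw}, and exit problems with one-sided jumps can be expressed through matrix scale functions \cite{ivanovs}. To our knowledge, these results have not been used to decide whether the minimum exists.

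The present work decides this question in several regimes. Theorem~\ref{th1} proves RA for all symmetric noises with $1\leqslant\alpha<2$ and all barrier heights. Theorem~\ref{th2} and its corollary treat skewed noise, including the one-sided case of Ref.~\cite{source}. Theorem~\ref{th3} shows that RA does fail for small $\alpha$ and low barriers. The main step links the MFPT to a convex functional of the free trajectory, the truncated variation \cite{lochowski}. Combined with the self-similarity of the noise, convexity gives inequalities whose direction changes at $\alpha=1$.

\section{Model}

We take $V(x,t)=-H\eta(t)x$ in Eq.~(\ref{langevin}), with $H>0$. The dichotomous noise $\eta=\pm1$ flips at rate $\gamma$ and starts from either value with probability $1/2$. It is independent of $\zeta=\dot L$, where
\begin{equation}
\E e^{ikL_t}=\exp\Big[-t\sigma^\alpha|k|^\alpha\Big(1-i\beta\,{\rm sign}\,k\,\tan\frac{\pi\alpha}{2}\Big)\Big].
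\end{equation}
Throughout, $0<\alpha<2$ and $-1<\beta\leqslant1$. For $\alpha=1$ we take $\beta=0$ and omit the tangent. Time is measured in units of $1/S$, where $S=\sigma^\alpha[1+\beta^2\tan^2(\pi\alpha/2)]^{1/2}$. The barrier height and the noise intensity then enter only through $v=H/S$.

The particle starts at a hard wall at $x=0$ and is absorbed on $[1,\infty)$. Its position $X$ and escape time $\tau$ are
\begin{equation}
Y_t=L_t+vZ_t,\quad Z_t=\int_0^t\eta_s\,ds,\quad X_t=Y_t-\inf_{s\leqslant t}Y_s,\quad \tau=\inf\{t:X_t\geqslant1\}.
\end{equation}
Thus a jump into the wall stops at the wall. This is the stopping rule of Ref.~\cite{dgbd}. Ref.~\cite{dgh} instead folds such a jump back into the interval. The two rules agree when there are no negative jumps.

Let $T(\gamma)=\E\tau$. Then $T(0)=(T_{\rm h}+T_{\rm l})/2$, where $T_{\rm h}$ and $T_{\rm l}$ are the MFPTs for the constant drifts $-v$ and $+v$. Let $\tau_\infty$ be the escape time for $v=0$, and put $T_\infty=\E\tau_\infty$. We say that RA occurs if
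\begin{equation}
\inf_{0<\gamma<\infty}T(\gamma)<\min\{T(0),T_\infty\}.
\label{RA}
\end{equation}
It suffices to find one rate with $T(\gamma)<T(0)$ and one with $T(\gamma)<T_\infty$.

Put $\rho=\Prob(L_1>0)=\frac12+\frac1{\pi\alpha}\arctan(\beta\tan\frac{\pi\alpha}2)$, $a=\alpha\rho\in(0,1)$ and $b=\alpha-a$. Upward and downward jumps longer than $x$ arrive at the rates $\lambda_\pm x^{-\alpha}$, with $\lambda_+=\Gamma(\alpha)\sin(\pi a)/\pi$ and $\lambda_-=\Gamma(\alpha)\sin(\pi b)/\pi$. For $v=0$, the mean time spent near $y$ before escape has the density
\begin{equation}
r(y)=\frac{y^{a-1}(1-y)^b}{\Gamma(\alpha)},\qquad\text{so that}\qquad T_\infty=\frac{B(a,b+1)}{\Gamma(\alpha)}.
\label{r}
\end{equation}
For $|\beta|<1$ this is proved in Ref.~\cite{kw}. For $\beta=1$ it is the renewal density of the stable subordinator if $\alpha<1$. If $\beta=1$ and $\alpha>1$, it is the formula $r(y)=W(1)W'(y)/W'(1)-W(y)$ of Ref.~\cite{pistorius}, with $W(y)=y^{\alpha-1}/\Gamma(\alpha)$. We shall use three further properties of the model.

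\emph{Analyticity.} Every upward jump longer than $1$ ends the motion, so $\tau$ is bounded by an exponential time of rate $\lambda_+$, independent of $\eta$. Conditioning on the flip times gives
\begin{equation}
T(\gamma)=\int_0^\infty dt\,e^{-\gamma t}\sum_{n\geqslant0}\gamma^n\int_{0<s_1<\dots<s_n<t}\Prob(\tau>t\,|\,s_1,\dots,s_n)\,d^ns .
\label{series}
\end{equation}
Hence $T$ is holomorphic where $|\gamma|-{\rm Re}\,\gamma<\lambda_+$, and there $|T|\leqslant(\lambda_+-|\gamma|+{\rm Re}\,\gamma)^{-1}$.

\emph{Fast limit.} Almost surely, $\{\tau>t\}$ is the event that the largest rise $\sup_{s\leqslant s'\leqslant t}(Y_{s'}-Y_s)$ is below $1$. Indeed, a time at which the supremum of $X$ tends to $1$ from below is predictable, and so is not a jump time. By Eq.~(\ref{r}), $\int_0^1r(y)\lambda_+(1-y)^{-\alpha}dy=1$. For $v=0$ the particle therefore escapes by a jump from strictly below $1$ to strictly above $1$. As $\gamma\to\infty$, $Z\to0$ locally uniformly in probability. Using the same $L$ for all $\gamma$, we obtain $\Prob(\tau=\tau_\infty)\to1$. It follows that $T(\gamma)\to T_\infty$, so that under Eq.~(\ref{RA}) the infimum is attained. Since $\tau_\infty$ is independent of $\eta$, it also follows that $\E\eta_\tau\to0$.

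\emph{Time reversal.} Write $\E[\tau|\eta_0=s]=T-sw$, so that $w=-\E[\eta_0\tau]$. Reversing the order of the increments on $[0,t]$ preserves the largest rise and the joint law of $Y$ and $\eta$. Thus $\E[\eta_t;\tau>t]=\E[\eta_0;\tau>t]$. Because $\eta_t+2\gamma Z_t$ is a martingale,
\begin{equation}
\E\eta_\tau=-2\gamma\int_0^\infty\E[\eta_t;\tau>t]\,dt=2\gamma w,\qquad\text{and hence}\qquad w=o(1/\gamma).
\label{w}
\end{equation}
Moreover $w>0$. To see this, couple the noises started from $\eta_0=\pm1$ so that they merge at the first flip of either one. The particle with $\eta_0=+1$ is never behind the other. With positive probability it is strictly ahead for some time, and a jump of suitable length then absorbs it alone.

\section{Results}

\subsection{Resonant activation under symmetric noise}

\begin{theorem}\label{th1}
Let $\beta=0$ and $v>0$.

(a) $T(0)\geqslant T_\infty$ if $\alpha\geqslant1$, and $T(0)\leqslant T_\infty$ if $\alpha\leqslant1$.

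(b) If $\alpha\leqslant1$, then $T(\gamma)<T_\infty$ for all $0<\gamma<\infty$.

(c) If $1<\alpha<2$, then as $\gamma\to\infty$
\begin{equation}
T(\gamma)=T_\infty-\frac{v^2}{2(\alpha-1)\Gamma(2\alpha-1)}\,\frac1\gamma+o(1/\gamma).
\label{fast}
\end{equation}

Consequently, RA occurs for every $\alpha\in[1,2)$, every $H$ and every $\sigma$. For Cauchy noise, $T(\gamma)<T(0)=T_\infty=\pi/2$ at every rate $0<\gamma<\infty$.
\end{theorem}

\subsubsection{Proof of (a) and (b)}

\emph{Counting oscillations.} Fix $\ell>0$ and divide the free trajectory $Y$ into alternating phases. An odd phase lasts until $Y$ has risen by $\ell$ above its infimum in that phase. An even phase lasts until $Y$ has fallen by $\ell$ below its supremum in that phase. Let $n_t(\ell)$ count the odd phases completed by time $t$, and put $N(\ell)=\lim_{t\to\infty}\E n_t(\ell)/t$.

The noise is symmetric, so each phase is a copy of the escape problem with threshold $\ell$, with $\eta$ replaced by $-\eta$ in the even phases. For $v=0$ the renewal theorem gives $N_\infty(\ell)=\ell^{-\alpha}/(2T_\infty)$. For $\gamma=0$ and $\ell=1$, a pair of phases has mean length $T_{\rm h}+T_{\rm l}$, so $N(1)=1/[2T(0)]$.

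For $\gamma>0$ and $\ell=1$, let $\xi_j$ be the initial barrier state of the $j$th copy. The $\xi_j$ form an irreducible Markov chain. By Eq.~(\ref{w}), $\E[\xi_{j+1}|\xi_j]=-2\gamma w-\kappa\xi_j$, where $\kappa=\E[\eta_0\eta_\tau]\in(-1,1)$. The stationary mean of $\xi_j$ is therefore $-2\gamma w/(1+\kappa)$. The Markov renewal theorem gives
\begin{equation}
\frac1{2N(1)}=T(\gamma)+\frac{2\gamma w^2}{1+\kappa}>T(\gamma).
\label{cycle}
\end{equation}
It remains to compare $N(1)$ with $N_\infty(1)$.

\emph{Truncated variation.} Define
\begin{equation}
\Lambda_t(\ell;Y)=\sup_{n\geqslant0}\ \sup_{0\leqslant s_1<t_1\leqslant\dots\leqslant s_n<t_n\leqslant t}\ \sum_{i=1}^n\big(Y_{t_i}-Y_{s_i}-\ell\big).
\end{equation}
As a supremum of affine functions, $\Lambda_t$ is convex in $\ell$ and in $Y$. Its relation to the phases is known \cite{lochowski,picard}, and we recall the argument.

Let $m_k$ be the infimum of $Y$ in the $k$th odd phase. Let $M_k$ be its supremum in the next phase, cut off at $t$. Choosing $s_k$ and $t_k$ near these extrema gives $\Lambda_t\geqslant\sum_{k\leqslant n_t}(M_k-m_k-\ell)$. For the converse, let $y$ equal the running infimum plus $\ell/2$ in odd phases, and the running supremum minus $\ell/2$ in even phases. Then $|Y-y|\leqslant\ell/2$, so $\Lambda_t$ is at most the total increase of $y$. That increase equals the same sum. The supremum is thus approached with $n_t(\ell)$ intervals, and $-n_t(\ell)$ is a subgradient of $\Lambda_t$ in $\ell$. In particular, $n_t$ and $N$ are nonincreasing in $\ell$, and $\Lambda_t(\ell_1)-\Lambda_t(\ell_2)=\int_{\ell_1}^{\ell_2}n_t(\ell)\,d\ell$.

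Now put
\begin{equation}
\Phi(\ell,v,\gamma)=\limsup_{t\to\infty}\frac1t\,\E\big[\Lambda_t(\ell;L+vZ)-\Lambda_t(\ell;L)\big].
\end{equation}
The bracket is at most $vt$ in absolute value, so $\Phi$ is finite even when $L$ has no mean. It is convex in $v$ and vanishes at $v=0$. By dominated convergence,
\begin{equation}
\Phi(\ell_1,v,\gamma)-\Phi(\ell_2,v,\gamma)=\int_{\ell_1}^{\ell_2}\big[N(\ell)-N_\infty(\ell)\big]d\ell .
\label{PhiN}
\end{equation}

\emph{$\Phi$ is nonincreasing in $\gamma$.} We use supermodular comparison, as B\"auerle and Rolski did for modulated queues \cite{bauerle}. Restrict $s_i,t_i$ to a grid of step $h=t/n$, and use the increments $y_j=L_{jh}-L_{(j-1)h}+vh\eta_{jh}$. The functional becomes
\begin{equation}
\Psi=\max_{\chi\in\{0,1\}^n}\Big[\sum_j\chi_j(y_j-\ell)+\ell\sum_j\chi_j\chi_{j+1}\Big].
\end{equation}
The bracket is supermodular in $(\chi,y)$, and maximizing over $\chi$ preserves supermodularity \cite{topkis}. For fixed $L$, therefore,
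\[
\Psi(\eta\vee\eta')+\Psi(\eta\wedge\eta')\geqslant\Psi(\eta)+\Psi(\eta').
\]
The sampled noise has the law $2^{-n}\prod_j(1+c_j\eta_{jh}\eta_{(j+1)h})$, with all $c_j=e^{-2\gamma h}\geqslant0$. Differentiating with respect to one $c_j$ gives
\begin{equation}
\partial_{c_j}\E\Psi=\tfrac14\E\big[\Psi(U^+,V^+)-\Psi(U^+,V^-)-\Psi(U^-,V^+)+\Psi(U^-,V^-)\big].
\end{equation}
Here $U^\pm$ is the chain up to site $j$, conditioned to end at $\pm1$. The independent block $V^\pm$ is the chain from site $j+1$ on, conditioned to start at $\pm1$. Since all correlations are nonnegative, we may couple the blocks so that $U^+\geqslant U^-$ and $V^+\geqslant V^-$. The derivative is then nonnegative, so $\E\Psi$ is nonincreasing in $\gamma$.

As $n\to\infty$ through powers of $2$, $\Psi$ tends to $\Lambda_t$ by right continuity of the paths. After subtraction of its value at $v=0$ it stays bounded by $vt$. This proves the claim.

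\emph{Scaling.} Rescaling space by $\ell$ and time by $\ell^\alpha$ gives
\begin{equation}
\Phi(\ell,v,\gamma)=v\,\frac{\Phi(1,s,\gamma\ell^\alpha)}{s},\qquad s=v\ell^{\alpha-1}.
\label{scaling}
\end{equation}
By convexity, $\Phi(1,s,\gamma)/s$ is nondecreasing in $s$.

If $\alpha\leqslant1$, then $s$ does not increase with $\ell$ and $\gamma\ell^\alpha$ does not decrease. So $\Phi$ is nonincreasing in $\ell$ for every $\gamma\geqslant0$. Apply Eq.~(\ref{PhiN}) on $[1,1+\delta]$ and let $\delta\to0$. Since $N$ is nonincreasing and $N_\infty$ is continuous, $N(1)\geqslant N_\infty(1)$. For $\gamma=0$ this says $T(0)\leqslant T_\infty$. For $\gamma>0$, Eq.~(\ref{cycle}) gives (b).

If $\alpha\geqslant1$ and $\gamma=0$, then $\Phi$ is nondecreasing in $\ell$. The same argument on $[1-\delta,1]$ gives $N(1)\leqslant N_\infty(1)$, that is, $T(0)\geqslant T_\infty$. \hfill$\square$

\subsubsection{Proof of (c)}

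\emph{Reduction to two absorbing ends.} The first step adapts a device from the theory of cumulative sum tests \cite{dobben}. Let $\tau'$ be the escape time for $-Y$. Then $\theta=\min(\tau,\tau')$ is the time at which the range of $Y$ reaches $1$. By symmetry $\Prob(\tau'<\tau)=1/2$, and on that event $X_{\tau'}=0$. The Markov property gives $T=\E\theta+T/2-w\,\E[\eta_{\tau'};\tau'<\tau]$. By Eq.~(\ref{w}),
\begin{equation}
T(\gamma)=2\E\theta+o(1/\gamma).
\label{theta}
\end{equation}
For $v=0$ the same argument gives $T_\infty=2\E\theta$ exactly.

Let $M(\ell)$ be the mean exit time of $x+Y$ from $(0,\ell)$, integrated over $x\in(0,\ell)$. If $R_t$ denotes the range of $Y$ on $[0,t]$, then $M(\ell)=\int_0^\infty\E(\ell-R_t)^+dt$. By scaling, $M(\ell)=\ell^{1+\alpha}m(v\ell^{\alpha-1},q\ell^\alpha)$, where $q=2\gamma$ and $m(v,q)=M(1)$. We show below that $m$ is smooth. It follows that
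\begin{equation}
\E\theta=M'(1)=(1+\alpha)m+(\alpha-1)v\,\partial_vm+\alpha q\,\partial_qm .
\label{Mprime}
\end{equation}

\emph{A variational formula.} Let $\cH$ consist of the functions in $H^{\alpha/2}(\mathbb R)$ that vanish outside $I=(0,1)$. Equip it with the squared norm $\cE(f)=(2\pi)^{-1}\int|k|^\alpha|\hat f|^2dk$, and let $(\cdot,\cdot)$ denote the $L^2$ pairing. Since $\alpha>1$, differentiation maps $\cH$ boundedly into its dual. Write the mean exit time from $I$ as $f(x)+\eta g(x)$. Then $f,g\in\cH$, and the backward equation holds in the weak form
\begin{equation}
\cE(f,\varphi)+v(g,\varphi')=(1,\varphi),\qquad \cE(g,\varphi)+q(g,\varphi)=v(f',\varphi),\qquad\varphi\in\cH .
\label{weak}
\end{equation}

To justify this, replace absorption by killing at rate $n$ outside $I$, and add killing at rate $\delta>0$ everywhere. The Feynman--Kac formula gives the weak equation on the whole line for the mean time spent in $I$. The drift term is antisymmetric, so the energy estimate is uniform in $n$ and $\delta$. Letting $n\to\infty$ and then $\delta\to0$ yields Eq.~(\ref{weak}). The limit is the mean exit time, because the process enters the open exterior of $I$ immediately after leaving $I$. The latter holds since $L_t/t$ is unbounded in both directions as $t\to0$.

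Let $G=(\cE+q)^{-1}$ be the resolvent on $\cH$, so that $g=vGf'$. Eliminating $g$, as in the variational theory of convection-enhanced diffusion \cite{fannjiang}, we obtain
\begin{equation}
m=(1,f)=\max_{\varphi\in\cH}\big\{2(1,\varphi)-\cE(\varphi)-v^2(\varphi',G\varphi')\big\}.
\label{var}
\end{equation}
The maximizer is $f$. The quadratic form is coercive and analytic in $(v,q)$, so $m$ is smooth, and
\begin{equation}
v\,\partial_vm=-2P,\qquad q\,\partial_qm=Q,\qquad P=v^2(f',Gf'),\qquad Q=v^2q\|Gf'\|^2 .
\end{equation}

\emph{The limit $q\to\infty$.} For $v=0$ the maximizer is $f_0=[x(1-x)]^{\alpha/2}/\Gamma(1+\alpha)$ \cite{getoor}. Call the corresponding maximum $m_0$. As $\alpha>1$, $f_0'\in L^2$, and a beta integral gives
\begin{equation}
(2\alpha-1)\|f_0'\|^2=\frac{B(\alpha-1,\alpha-1)}{4\Gamma(\alpha)^2}=\frac1{2(\alpha-1)\Gamma(2\alpha-1)}.
\label{norm}
\end{equation}
Testing Eq.~(\ref{var}) with $f_0$ shows that
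\[
m_0-m=\cE(f-f_0)+P\leqslant v^2\|f_0'\|^2/q .
\]
In particular $f\to f_0$ in $\cH$. The function $F=qGf'$ satisfies $\cE(F,\varphi)/q+(F,\varphi)=(f',\varphi)$. Taking $\varphi=F$, we find
\begin{equation}
v^2\|F\|^2=qQ\leqslant qP\leqslant q(m_0-m)\leqslant v^2\|f_0'\|^2 .
\end{equation}
Thus $F$ is bounded in $L^2$. For $\varphi\in C_c^\infty(I)$, the term $\cE(F,\varphi)$ is bounded by a constant times $\|F\|$, so $(F,\varphi)\to(f_0',\varphi)$. Hence $F\to f_0'$ weakly, and $\liminf\|F\|\geqslant\|f_0'\|$. Each of $qQ$, $qP$ and $q(m_0-m)$ therefore tends to $v^2\|f_0'\|^2$. Equation~(\ref{Mprime}) now gives
\begin{equation}
q\big(\E\theta-T_\infty/2\big)\to\big[-(1+\alpha)-2(\alpha-1)+\alpha\big]v^2\|f_0'\|^2=-(2\alpha-1)v^2\|f_0'\|^2 .
\end{equation}
Together with Eqs.~(\ref{theta}) and (\ref{norm}), this is Eq.~(\ref{fast}). \hfill$\square$

As $\alpha\to2$, the correction in Eq.~(\ref{fast}) tends to $-v^2/(4\gamma)$. This is the value expected for Gaussian noise, where fast switching raises the diffusion coefficient from $1$ to $1+v^2/(2\gamma)$.

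\subsection{Resonant activation under skewed noise}

The coefficient in Eq.~(\ref{fast}) diverges as $\alpha\to1$. The next result shows that for $\alpha\leqslant1$ the fast limit is approached from below, and more slowly than $1/\gamma$, whatever the skewness.

\begin{theorem}\label{th2}
For all admissible $\alpha$, $\beta$ and all $v>0$,
\begin{equation}
\liminf_{\gamma\to\infty}\gamma\big[T_\infty-T(\gamma)\big]\geqslant Kv^2-\alpha T_\infty v,
\end{equation}
where $K=\infty$ if $\alpha\leqslant1$, and $K=(1+b-a)/[2(\alpha-1)\Gamma(2\alpha-1)]$ if $\alpha>1$.
\end{theorem}

\emph{Proof.} Let $u(x)$ be the MFPT from $x$ for $v=0$. Extend it by $u(0)=T_\infty$ to the left of $[0,1]$, and by $0$ to the right. A particle started at $x$ survives until $t$ if the largest rise of $L$ is below $1$ and $x+\sup_{s\leqslant t}L_s<1$. Time reversal turns $\sup_{s\leqslant t}L_s$ into the position at time $t$ of a particle started at $0$. Hence
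\begin{equation}
u(x)=\int_0^{1-x}r(y)\,dy,\qquad u'(x)=-\frac{x^b(1-x)^{a-1}}{\Gamma(\alpha)}\qquad(0<x<1).
\end{equation}
So $u$ is nonincreasing, and it is smooth and concave on $(0,1)$. Being a mean exit time, it satisfies $\mathcal Au=-1$ there, where $\mathcal A$ is the generator of $L$.

We use a perturbed test function. Put $\epsilon=v/(2\gamma)$, $\ell=1+2\epsilon+2\epsilon^2$ and $u_\ell(z)=\ell^\alpha u(z/\ell)$, and define
\[
U(x,\eta)=u_\ell(z),\qquad z=x+\epsilon(1+\eta)+\epsilon^2 .
\]
For $x\in[0,1]$ the point $z$ lies strictly inside $(0,\ell)$. The generator of $(Y,\eta)$ applied to $U$ then equals $-1-D$, where
\begin{equation}
D(x,\eta)=\gamma\big[u_\ell(z)-2\epsilon\eta\,u_\ell'(z)-u_\ell(z-2\epsilon\eta)\big].
\end{equation}
By concavity $D\geqslant0$. Moreover, $\gamma D\to v^2|u''(x)|/2$ locally uniformly on $(0,1)$.

The wall only pushes the particle to the right, which cannot increase $U$. Since $U\geqslant0$, It\^o's formula gives
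\begin{equation}
T(\gamma)+\E\int_0^\tau D(X_t,\eta_t)\,dt\leqslant\ell^\alpha T_\infty=T_\infty\Big(1+\frac{\alpha v}{\gamma}\Big)+O(\gamma^{-2}).
\end{equation}
As $\gamma\to\infty$, the trajectory and its escape time converge to those for $v=0$. Fatou's lemma therefore gives the assertion with
\begin{equation}
K=\frac12\int_0^1r|u''|\,dx=\frac1{2\Gamma(\alpha)^2}\int_0^1\big[b\,x^{\alpha-2}(1-x)^{\alpha-1}+(1-a)x^{\alpha-1}(1-x)^{\alpha-2}\big]dx .
\end{equation}
Since $a<1$, the integral diverges for $\alpha\leqslant1$. For $\alpha>1$ it has the stated value. \hfill$\square$

We now apply this to the one-sided noise simulated in Ref.~\cite{source}. There are no negative jumps, so the choice of the rule at the wall plays no role.

\begin{corollary}\label{cor}
For $H=8$, $\sigma=1$ and $\beta=1$, RA occurs for every $\alpha\in(0,0.9]$.
\end{corollary}

\emph{Proof.} Here $v=8\cos(\pi\alpha/2)$, $\lambda_+=1/\Gamma(1-\alpha)$ and $T_\infty=1/\Gamma(1+\alpha)$. By Theorem~\ref{th2}, $T(\gamma)<T_\infty$ for large $\gamma$. It remains to show that either $T(0)\geqslant T_\infty$, or $T(\gamma)<T(0)$ for some $\gamma$.

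For the drift $-v$, the generator applied to $\min(x,1)^2$ at $x\in[0,1)$ equals
\begin{equation}
\frac2{\Gamma(1-\alpha)}\Big[\frac{x(1-x)^{1-\alpha}}{1-\alpha}+\frac{(1-x)^{2-\alpha}}{2-\alpha}\Big]-2vx\leqslant\frac2{(2-\alpha)\Gamma(1-\alpha)} .
\end{equation}
The inequality uses $v>1.25>1/\Gamma(2-\alpha)$. The test function has zero slope at the wall and equals $1$ after escape. Dynkin's formula thus gives
\begin{equation}
T(0)\geqslant T_{\rm h}/2\geqslant(2-\alpha)\Gamma(1-\alpha)/4 .
\label{T0}
\end{equation}

For $\alpha\geqslant3/4$ we obtain $T(0)/T_\infty\geqslant\pi\alpha(2-\alpha)/(4\sin\pi\alpha)$. The right side increases with $\alpha$ and exceeds $1.04$ at $\alpha=3/4$.

For $\alpha\leqslant3/4$ we use the fact that positive jumps can only speed up the escape. Without $L$, the MFPTs $u_\pm(x)$ solve $\pm vu_\pm'+\gamma(u_\mp-u_\pm)=-1$, with $u_+(1)=0$ and $u_-(0)=u_+(0)+1/\gamma$. Their average at $x=0$ is $2/v+\gamma/v^2+1/(2\gamma)$. Hence
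\[
vT(v/\sqrt2)\leqslant2+\sqrt2<3.42 .
\]
On the other hand, Eq.~(\ref{T0}) gives $vT(0)\geqslant2h(\alpha)$, with $h(\alpha)=(2-\alpha)\cos(\pi\alpha/2)\Gamma(1-\alpha)$. The partial fraction expansions of $\sec^2$ and of the trigamma function yield
\[
(\log h)''=\sum_{j\geqslant1}\big[(2j+2-\alpha)^{-2}-(2j-1+\alpha)^{-2}\big]<0 .
\]
So on $[0,3/4]$ we have $h\geqslant\min\{h(0),h(3/4)\}=h(3/4)>1.73$. Thus $vT(0)>3.46$, and $T(v/\sqrt2)<T(0)$. \hfill$\square$

A sufficiently high barrier produces RA for every admissible noise. Take $\gamma=v$ and consider a time window of length $2/v$. Whatever the past, with probability at least $\rho e^{-1}(1-e^{-2})/2$ we have $\eta=+1$ throughout its second half and a positive increment of $L$ over that half. The particle then escapes, so $T(v)<13/(\rho v)$. Since $T(0)\geqslant T_{\rm h}/2\geqslant T_\infty/2$, RA occurs whenever $v\geqslant26/(\rho T_\infty)$.

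\subsection{Breakdown of resonant activation}

The restriction on $\alpha$ in the conclusion of Theorem~\ref{th1} cannot simply be dropped.

\begin{theorem}\label{th3}
Fix $\beta\in(-1,1]$ and put $p=(1+\beta)/2$. Let $v_c=1/z_c$, where $z_c\geqslant1$ solves
\begin{equation}
(z_c-1)e^{z_c}=p^{-2}-1 .
\end{equation}
If $v<v_c$, then for all sufficiently small $\alpha$ we have $T_\infty>T(0)$ and $T(\gamma)>T(0)$ for every $\gamma>0$, so RA is absent. If $v>v_c$, then RA occurs for all sufficiently small $\alpha$.
\end{theorem}

In particular, $v_c=1$ for $\beta=1$ and $v_c\approx0.62$ for $\beta=0$.

\emph{Proof.} As $\alpha\to0$ we have $\lambda_+\to p$ and $\lambda_-\to1-p$. The jumps shorter than $1$ have mean total length $\alpha(\lambda_++\lambda_-)/(1-\alpha)\to0$ per unit time. We first solve the limiting model. In it the particle moves with velocity $v\eta$, is absorbed at rate $p$, and is returned to the wall at rate $1-p$.

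\emph{The limiting model.} Put $y=1+2\gamma$ and $z=1/v$. Let $\phi(x)+\eta\psi(x)$ be the probability of drifting from $x$ to $1$ before the first jump. The backward equations are
\[
v\psi'=\phi,\qquad v\phi'=y\psi,\qquad \phi(1)+\psi(1)=1,\qquad\phi(0)=y\psi(0).
\]
Their solution at the wall is $\phi_0(1+\eta/y)$, where
\begin{equation}
1/\phi_0=(1+1/y)\cosh(z\sqrt y)+2\sinh(z\sqrt y)/\sqrt y .
\end{equation}

Let $\Pi+\eta d$ be the probability that a particle at the wall eventually escapes by drift. Averaging over the flips until the next jump replaces $\eta$ by $\eta/y$. Escape by drift always takes place with $\eta=+1$. Conditioning on the first jump therefore gives
\begin{equation}
\Pi+\eta d=\phi_0(1+\eta/y)\big[1-(1-p)(\Pi+d/y)\big]+(1-p)(\Pi+\eta d/y).
\end{equation}
The even and odd parts in $\eta$ give $d=p\Pi/(y-1+p)$ and
\begin{equation}
\frac1\Pi=J(y)=\frac p{\phi_0}+(1-p)\Big[1+\frac p{y(y-1+p)}\Big].
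\end{equation}
Escape by a jump has probability $p$ times the MFPT. The MFPT of the limiting model is thus $T^0(\gamma)=(1-1/J)/p$.

The function $1/\phi_0$ is the sum of $1/y$ and a power series in $y$ with nonnegative coefficients. Hence $J$ is convex on $[1,\infty)$ and tends to infinity. Furthermore,
\begin{equation}
J'(1)=p\big[(z-1)e^z-(p^{-2}-1)\big].
\end{equation}
For $v<v_c$, $T^0$ therefore has a positive derivative on $[0,\infty)$. For $v>v_c$, we have $\inf T^0<T^0(0)<T^0(\infty)=1/p$.

\emph{Small positive $\alpha$.} Delete the jumps shorter than $1$, and let each long negative jump return the particle to the wall. Until escape, this changes $X$ by at most the total length of the deleted jumps. Let $e_+$ be the time of the first long positive jump, and let $V$ be the length deleted up to that time.

On $\{V\leqslant\delta\}$, $\tau$ lies between the escape times of the modified process for the thresholds $1\mp\delta$. All these times are at most $e_+$, and $\E[e_+;V>\delta]=O(\alpha/\delta)$ uniformly in $\gamma$. The modified process is the limiting model with rates $\lambda_\pm$ and a rescaled interval. Its explicit MFPT is continuous in these parameters, uniformly in $\gamma$. Hence $T\to T^0$ uniformly on $[0,\infty]$ as $\alpha\to0$. This settles the case $v>v_c$.

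Now let $v<v_c$. By Eq.~(\ref{series}), the functions $T$ are holomorphic and uniformly bounded on $|\gamma|<p/4$ for small $\alpha$. By Vitali's theorem, their derivatives converge uniformly on $[0,p/8]$. So for small $\alpha$, $T$ is strictly increasing on that interval. On $[p/8,\infty]$, uniform convergence gives $T\geqslant T^0(p/8)-o(1)>T(0)$. \hfill$\square$

\section{Discussion}

We have turned the numerical observation of RA under L\'evy noise \cite{source} into exact statements and have found a limit to its validity. For symmetric noise with $\alpha\geqslant1$, the effect requires neither a high barrier nor a separation of time scales. The Cauchy index is special because of Eq.~(\ref{scaling}). Relative to the noise, a drift grows with the length scale for $\alpha>1$ and shrinks for $\alpha<1$. A frozen barrier of random sign is therefore, on average, no better than a flat potential in the first case and no worse in the second.

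For one-sided noise, Corollary~\ref{cor} shows that the minimum does not vanish at $\alpha=0.9$ and return at smaller $\alpha$. It is present throughout $0<\alpha\leqslant0.9$. The proof does not estimate its depth, which may be too small to resolve in a simulation. A true loss of RA occurs for small $\alpha$ and low barriers, where a frozen barrier is optimal (Theorem~\ref{th3}). A loss at small $\alpha$ was seen numerically for a different pair of barrier heights in Ref.~\cite{dg2006}.

Several questions remain open. For $\alpha<1$ we have located the boundary of the RA region only in the limit $\alpha\to0$. For skewed noise with $\alpha>1$ we have proved RA only for high barriers. The proof of Theorem~\ref{th1} relies on the stopping rule at the wall and on the barrier heights being opposite. Stochastic resonance and dynamic hysteresis, the other effects examined in Ref.~\cite{source}, are not treated here.

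\end{document}
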